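\documentclass[aps,preprint,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Neutrino masses, inflation and thermal dark matter in the $U(1)_{B-L}$ model with type II seesaw mechanism: a light $Z'$ window with a Planckian cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $U(1)_{B-L}$ model with a scalar triplet can explain neutrino masses, thermal dark matter and inflation with a non-minimal coupling $\xi=1$--$1.5$, so that tree-level unitarity holds up to the Planck scale. The inflaton is the $B-L$ singlet, and no cancellation between loop corrections is needed. The dark matter consists of all three right-handed neutrinos. We obtain $n_s=0.968$--$0.970$ and $r\simeq0.005$, with a $Z'$ of $30$--$45$ GeV, dark matter of half that mass and an inflaton of about $0.3$ GeV. We also show that the triplet inflation originally proposed for this model does not survive renormalization group improvement.
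\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments require neutrinos to be massive. The type II seesaw mechanism explains their small masses by the small vacuum expectation value (vev) of a scalar triplet.

Cosmology requires cold dark matter (DM) with $\Omega h^2\simeq0.12$. A thermal relic is an attractive candidate because its abundance does not depend on initial conditions.

Cosmology also points to an early stage of inflation. Planck, ACT, SPT and BICEP/Keck together give \cite{Balkenhol}
\be
n_s=0.9682\pm0.0032,\qquad r<0.034 ,
\label{data}
\ee
and adding DESI shifts the tilt to $n_s=0.9728\pm0.0029$. A Higgs field with a non-minimal coupling $\xi$ to gravity can drive inflation \cite{BS}, but for large $\xi$ tree-level unitarity fails at energies of order $M_P/\xi$ \cite{unitarity}.

Rodrigues, Santos, Ferreira and Pires \cite{RSFP} proposed to address all three issues in the gauged $B-L$ model with a triplet. The triplet generates neutrino masses and drives inflation with $\xi=0.01$, and a right-handed neutrino (RHN) is the thermal DM. Their benchmarks are no longer viable. The prediction $r=0.064$ violates Eq.~(\ref{data}), and a $Z'$ of $3.8$ TeV with $g_{B-L}\simeq0.5$ is excluded by dilepton searches \cite{ATLAS}. We show below that their inflaton potential is also radiatively unstable.

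Later studies have obtained either small $\xi$ or thermal DM. Inflation by the $B-L$ singlet was developed in Refs.~\cite{ORS,Oda}, and Ref.~\cite{ORS} noted that a RHN could be the DM. Borah, Das and Saha \cite{Borah} examined this for $\xi\lesssim1$ and concluded that thermal DM is generally overproduced, even when gauge and Yukawa loops are tuned to cancel. Chakrabarty \cite{Chak} recently fitted both the ACT tilt and the thermal abundance, but with $100<\xi<2\times10^4$. Triplet inflation has been discussed with $\xi=300$ \cite{BHM}. For critical inflation with the standard Higgs, Ref.~\cite{Geller} finds no region that meets the electroweak, CMB and unitarity requirements together.

In this work we obtain both small $\xi$ and thermal DM, with the fields and the $Z_2$ symmetry of Ref.~\cite{RSFP}. The key observation is that annihilation through a narrow $Z'$ resonance fixes the $B-L$ vev but leaves the gauge coupling free. The coupling can then be lowered until its loop correction is a small perturbation of the inflaton potential, and that perturbation raises $n_s$ into the measured range. The unitarity scale of our solutions is about two orders of magnitude above the highest one in Ref.~\cite{Chak}.

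The ingredients are known separately: resonant annihilation \cite{GS,GG}, RHN DM in the $B-L$ model \cite{Okada}, a light inflaton \cite{BG}, a radiative tilt \cite{BKS,ORS,Chak}, and the suppression of $B-L$ couplings by kinetic mixing \cite{Feng}. What is new, to our knowledge, is the region in which they work together and the mass relations that hold there. All numbers below are evaluations of the closed formulas given in the text.

Section II presents the model. Section III treats inflation, Section IV treats dark matter and experimental constraints, and Section V concludes.

\section{The B-L model with scalar triplet}

\subsection{The seesaw mechanism}

The standard model (SM) is extended by three RHNs $N_i$, a singlet $S$ and a triplet $\Delta$ of hypercharge one. Both new scalars have $B-L=2$. The $N_i$ are odd under a $Z_2$ that forbids Dirac Yukawa couplings. In the notation of Ref.~\cite{RSFP},
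\be
{\cal L}\supset Y_\nu\,\overline{f^C}i\sigma^2\Delta f+\tfrac12Y_N\overline{N^c}NS+{\rm h.c.},
\ee
where $f$ is the lepton doublet, and
\be
\begin{split}
V={}&V_{\rm II}(H,\Delta)+\mu_s^2|S|^2+\lambda_s|S|^4+\lambda_1|S|^2H^\dagger H\\
&+\lambda_4|S|^2{\rm Tr}\,\Delta^\dagger\Delta+(k\,H^Ti\sigma^2\Delta^\dagger HS+{\rm h.c.}).
\end{split}
\ee
Here $V_{\rm II}$ contains the usual doublet and triplet masses and quartic couplings. Minimizing along $\Delta^0$ gives
\be
v_\Delta\simeq\frac{k\,v_h^2v_S}{2M_\Delta^2}.
\ee
We will find $v_S\simeq8.5$ TeV. Then $k=10^{-5}$ and $M_\Delta=1.6\times10^6$ GeV give $v_\Delta\simeq1$ eV. The matrix $Y_\nu$ is unconstrained by the rest of our analysis, so it can reproduce any light neutrino mass matrix.

The couplings of $S$ and $Z'$ will be too small to affect the running of $V_{\rm II}$. We take $V_{\rm II}$ from the known region of the type II model that is stable up to the Planck scale \cite{stability}, with a positive doublet--triplet portal.

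In the basis where $Y_N$ is diagonal, each $N_i$ has its own conserved parity. All three RHNs are therefore stable, and all three must be counted as DM. We take $Y_N\propto\mathbf{1}$, which enlarges the $Z_2$ to an $O(3)$ symmetry and is thus preserved by loops. The common mass is $m_N=Y_Nv_S/\sqrt2$.

\subsection{Spectrum of scalars and gauge bosons}

We take the portals $\lambda_1$ and $\lambda_4$ positive and of order $10^{-8}$. Their one-loop equations are then linear, with inhomogeneous terms of order $g_{B-L}^4$ and $k^2$, both below $10^{-9}$. The portals therefore remain of this order up to the Planck scale. The triplet is heavy, and the radial mode $s$ of $S$ mixes with the Higgs boson by
\be
\theta\simeq\frac{\lambda_1v_hv_S}{m_h^2}.
\ee
Our reference value is $\theta=3\times10^{-6}$, or $\lambda_1=2.2\times10^{-8}$.

Kinetic mixing is allowed by the symmetries and is generated by running. We include it by coupling the new gauge field to $g_X(B-L-\kappa Y)$, with $g_X\equiv g_{B-L}$. For $g_X\ll1$,
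\be
M_{Z'}=2g_Xv_S .
\ee
The $Z'$ eigenstate contains a $Z$ component $-(\kappa g_X/g_Z)(1+\zeta)$, where $g_Z^2=g^2+g'^2$ and $\zeta=M_{Z'}^2/(M_Z^2-M_{Z'}^2)$. Its coupling to a chiral fermion is thus $g_Xq$, with
\be
q=B-L-\kappa\left[c_W^2Q+\zeta\,(T_3-s_W^2Q)\right].
\label{charges}
\ee
We take $\kappa=1.3\simeq1/c_W^2$, for which the charged leptons nearly decouple \cite{Feng}. The RHN couplings do not depend on $\kappa$.

\section{Cosmological inflation}

In this section $M_P=2.435\times10^{18}$ GeV is set to one. A field $\phi$ with non-minimal coupling $\xi$ has the Einstein frame potential and canonical field
\be
U=\frac{\lambda(\phi)\,\phi^4}{4\Omega^4},\qquad
\Big(\frac{d\chi}{d\phi}\Big)^2=\frac{\Omega^2+6\xi^2\phi^2}{\Omega^4},\qquad
\Omega^2=1+\xi\phi^2 .
\label{U}
\ee
As in Refs.~\cite{RSFP,Chak}, loops are computed in the Jordan frame, so $\lambda$ runs with $t=\ln\phi$. A prime on a running quantity denotes $d/dt$. The one-loop potential gives
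\be
16\pi^2\lambda'=2\,{\rm Str}\,m^4(\phi)/\phi^4 ,
\label{str}
\ee
up to wave function terms proportional to $\lambda$, which are negligible here.

\subsection{The triplet direction}

We first test the scenario of Ref.~\cite{RSFP} under its own assumptions: $\xi=0.01$, $g^2\simeq g'^2\simeq0.3$, and negligible $g_X$ and scalar portals.

For $\Delta^0=\phi/\sqrt2$ the masses are $m_W^2=g^2\phi^2/2$, $m_Z^2=g_Z^2\phi^2$ and $m_{\nu_i}^2=h_i\phi^2$, which defines $h_i$. With $p_n=\sum_ih_i^n$, Eq.~(\ref{str}) reads
\be
16\pi^2\lambda'=3g^4+6g_Z^4-4p_2 .
\label{betaT}
\ee
Ref.~\cite{RSFP} tunes the Yukawa coupling to make this first derivative small. But the couplings in it also run \cite{RGE}:
\be
\begin{gathered}
16\pi^2\frac{dh_i}{dt}=h_i(6h_i+2p_1-9g^2-3g'^2),\\
16\pi^2\frac{dg^2}{dt}=-5g^4,\qquad 16\pi^2\frac{dg'^2}{dt}=\frac{47}{3}g'^4 .
\end{gathered}
\ee
The Cauchy--Schwarz inequality gives $p_1p_3\ge p_2^2$, and hence $6p_3+2p_1p_2\ge4\sqrt3\,p_2^{3/2}$. Differentiating Eq.~(\ref{betaT}), we find for any neutrino spectrum
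\be
(16\pi^2)^2\lambda''\le-30g^6+12g_Z^2\Big(\frac{47}{3}g'^4-5g^4\Big)-8p_2\Big(4\sqrt{3p_2}-9g^2-3g'^2\Big).
\label{second}
\ee
At $\lambda'=0$ we have $p_2=0.6075$, and the right side is $-0.81+6.91-8.75=-2.65$. It decreases for larger $p_2$, and it stays below $-2$ as the gauge couplings run over one unit of $t$. So once $\lambda'$ is essentially zero it keeps decreasing, with $\lambda''<-8\times10^{-5}$.

To roll to the vacuum, the inflaton needs $0\le U\le U_*$ below the field value at horizon exit. For $r=0.064$, $U_*\simeq2\times10^{-9}$, so $0\le\lambda\le10^{-8}$ on $0\le t\le1$. By the mean value theorem, $|\lambda'|\le2\times10^{-8}$ at some $t_0\le1/2$. Then
\be
\lambda(t=1)\le3\times10^{-8}-\tfrac12(8\times10^{-5})\big(\tfrac12\big)^2<0 ,
\ee
which is a contradiction. No choice of $Y_\nu$ rescues this scenario. The argument does not address triplet inflation with large $\xi$ or with large additional couplings.

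\subsection{The singlet direction}

We now take $S=\phi/\sqrt2$ as the inflaton, with $\lambda=\lambda_s$. Anticipating the resonance condition, we write
\be
M_{Z'}=(2+\delta)\,m_N,\qquad \delta=0.035 .
\ee
Equation~(\ref{str}) gives
\be
16\pi^2\lambda'=96g_X^4\Big[1-\frac{2}{(2+\delta)^4}\Big]+2\lambda_1^2+3\lambda_4^2+20\lambda^2\simeq84.8\,g_X^4 .
\label{betaS}
\ee
For $g_X\simeq2\times10^{-3}$, the scalar terms are below $10^{-4}$ of the gauge term. The couplings $g_X$ and $Y_N$ change by less than $10^{-4}$ of their values up to the Planck scale, and the running of $\xi$ is equally negligible. The problem of Eq.~(\ref{second}) is therefore absent. Over the whole range of interest,
\be
\lambda(\phi)=\lambda_*\Big[1+\beta\ln\frac{\phi}{\phi_*}\Big],\qquad \beta\lambda_*=\frac{84.8\,g_X^4}{16\pi^2},
\label{lam}
\ee
where a star denotes horizon exit of the mode $0.05\ {\rm Mpc}^{-1}$.

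Define $w=\Omega^{-2}$ and $y=1-w$, so that $w'=-2wy$. Equation~(\ref{U}) gives
\be
K\equiv\chi'^2=\frac y\xi+6y^2,\qquad P\equiv(\ln U)'=4w+\frac{\lambda'}{\lambda}.
\ee
The slow-roll parameters are $\epsilon=P^2/2K$ and $\eta=(P^2+P')/K-PK'/2K^2$. Hence
\be
n_s=1+\frac{2P'-P^2}{K}-\frac{PK'}{K^2},\qquad r=\frac{8P^2}{K},\qquad
\lambda_*=\frac{6\pi^2A_s\,r\,\xi^2}{y^2}.
\label{obs}
\ee
These are evaluated at $w_*$, where $P=4w+\beta$, $P'=-8wy-\beta^2$ and $K'=2wy(1/\xi+12y)$. We use $A_s=2.1\times10^{-9}$.

The number of e-folds is $N_*=\int K\,dt/P$. Replacing $\lambda'/\lambda$ by $\beta$ in the integrand changes it by less than $0.1$ and gives
\be
N_*=\frac{6+1/\xi}{2\beta}\ln\frac{1+\beta/4w_*}{1+\beta/4w_e}-\frac34\ln\frac{4w_e+\beta}{4w_*+\beta}.
\label{N}
\ee
Inflation ends at $\epsilon=1$, which gives $w_e=0.498$ for $\xi=1$ and $w_e=0.487$ for $\xi=1.5$.

After inflation the potential is quartic, so the universe expands like radiation both before and after reheating. The standard matching formula \cite{Planck} then gives
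\be
N_*=61.5+\frac14\ln\frac{U_*^2}{\rho_e}-\frac1{12}\ln g_{\rm th}\simeq55.7 ,
\ee
for $U_*\simeq1.5\times10^{-10}$, $\rho_e=\frac32U_e\simeq0.39\,U_*$ and $g_{\rm th}\simeq120$. An error of $0.3$ in $N_*$ shifts $n_s$ by $2\times10^{-4}$.

Table~\ref{tab} lists three solutions. Without the gauge loop one finds $n_s\simeq0.965$. Points A and B lie at the central value of Eq.~(\ref{data}). Point C is within $1\sigma$ of the measurements both with and without DESI. If the renormalization scale is instead taken to be $\phi/\Omega$, then $P\simeq(4+\beta)w$ and the tilt returns to $0.965$, which is still about $1\sigma$ from Eq.~(\ref{data}).

\begin{table}
\begin{tabular}{lccc}
\hline\hline
 & A & B & C\\
\hline
$\xi$ & 1 & 1.5 & 1.5\\
$\beta$ & 0.010 & 0.010 & 0.018\\
$w_*$ & 0.01336 & 0.01267 & 0.01177\\
$n_s$ & 0.9680 & 0.9682 & 0.9703\\
$r$ & 0.0047 & 0.0045 & 0.0052\\
$10^9\lambda_*$ & 0.602 & 1.30 & 1.49\\
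$10^9\lambda_v$ & 0.389 & 0.842 & 0.543\\
$10^3g_X$ & 1.83 & 2.22 & 2.66\\
\hline
$M_{Z'}$ (GeV) & 31.1 & 37.7 & 45.2\\
$m_N$ (GeV) & 15.3 & 18.5 & 22.2\\
$m_s$ (GeV) & 0.238 & 0.351 & 0.285\\
$x_{\rm kd}$ & 55 & 63 & 72\\
$\Omega h^2$ & \ 0.096--0.124\ & \ 0.096--0.114\ & \ 0.096--0.108\ \\
${\rm BR}(Z'\to\mu\mu)$ & $2.7\times10^{-4}$ & $6.1\times10^{-4}$ & $1.4\times10^{-3}$\\
$\varepsilon^2_{\rm eff}$ & $7\times10^{-8}$ & $2.4\times10^{-7}$ & $8.6\times10^{-7}$\\
$\sigma_{\rm SI}$ (cm$^2$) & $1.2\times10^{-48}$ & $3.6\times10^{-49}$ & $1.2\times10^{-48}$\\
$1/\Gamma(s\to\mu\mu)$ (s) & $4\times10^{-4}$ & $6\times10^{-5}$ & $1.2\times10^{-4}$\\
\hline\hline
\end{tabular}
\caption{Benchmark points for $v_S=8.5$ TeV, $\delta=0.035$, $\kappa=1.3$ and $\theta=3\times10^{-6}$. The two values of $\Omega h^2$ assume, respectively, perfect kinetic equilibrium and no annihilation after kinetic decoupling.}
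\label{tab}
\end{table}

\subsection{Mass relations, stability and unitarity}

At the vacuum the quartic coupling is $\lambda_v=\lambda_*(1-\beta L)$, with $L=\ln(\phi_*/v_S)\simeq35.3$. It is positive for $\beta<0.028$, and the potential then rises monotonically from $v_S$ to $\phi_*$. Expanding $\mu_s^2\phi^2/2+\lambda(\phi)\phi^4/4$ about $v_S$, and using Eq.~(\ref{lam}) for $g_X$, we obtain
\be
M_{Z'}=(29.8\,\beta\lambda_*)^{1/4}\,v_S,\qquad
m_s^2=\lambda_*\Big(2-2\beta L+\frac32\beta\Big)v_S^2 .
\label{masses}
\ee
Once the relic abundance fixes $v_S$, the two inflationary parameters $\xi$ and $\beta$ determine $M_{Z'}$, $m_N$ and $m_s$.

The trajectory is stable in the transverse directions. If the doublet has a non-minimal coupling $\xi_H$, expanding $U$ to second order gives
\be
\frac{m_H^2}{H_{\rm inf}^2}\simeq\frac{6\xi\lambda_1}{\lambda_*}-12\xi_H .
\ee
The first term is of order $10^2$, so the doublet is heavy for $|\xi_H|\lesssim1$. The same holds for the triplet, with $\lambda_4$ in place of $\lambda_1$.

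To find the unitarity scale, write $S=(\phi_1+i\phi_2)/\sqrt2$ and $\phi^2=\phi_1^2+\phi_2^2$. Near the vacuum the Einstein frame action contains
\be
-\frac\xi2\,\phi^2(\partial\phi_a)^2+\frac{3\xi^2}{4}(\partial\phi^2)^2 .
\ee
At center of mass energy $E$, these terms give the amplitude ${\cal A}=2\xi(1+3\xi)E^2$ for $\phi_1\phi_1\to\phi_2\phi_2$. The $s$-wave condition ${\cal A}/32\pi\le1/2$ holds up to
\be
E_{\max}=\sqrt{\frac{8\pi}{\xi(1+3\xi)}}\;M_P .
\ee
This is $2.5M_P$ for $\xi=1$ and $1.7M_P$ for $\xi=1.5$. The multiparticle bound for a doublet quoted in Ref.~\cite{Geller}, $2.05M_P/\xi$, also exceeds $M_P$ for $\xi\le2$. The non-minimal coupling therefore introduces no cutoff below the Planck scale.

The physical scales are far lower. We have $H_{\rm inf}\simeq7\times10^{-6}$ and $U_*^{1/4}\simeq3.5\times10^{-3}$. The Einstein frame $Z'$ mass is below $5\times10^{-3}$, and the preheating momenta \cite{Ema} are of order $\sqrt{\lambda_*}\lesssim4\times10^{-5}$. The field value itself, $\phi_*\simeq7$--$9$, is trans-Planckian and exceeds $1/\xi$. Like the works we compare with, we assume that Planck-suppressed operators do not distort the plateau.

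\subsection{Reheating and the B-L transition}

Ref.~\cite{RSFP} set the singlet aside because a light inflaton reheats poorly. That objection concerns perturbative decay near the vacuum, whereas here the energy is transferred much earlier.

The quartic oscillations produce $Z'$ bosons in broad parametric resonance \cite{GKLS}, since $4g_X^2/\lambda\sim10^4$. The ratio of the $Z'$ width to the oscillation frequency is about $0.4\,g_X^3/\sqrt\lambda\sim10^{-4}$, independently of the amplitude. The $Z'$ bosons thus decay within about $10^4$ oscillations, which corresponds to a temperature of order $10^{11}$ GeV. This is only an order of magnitude estimate. It suffices, because we need equilibrium only at $T\sim10^2$ GeV.

The thermal mass of $\phi$ at the origin is $g_X^2[1+(2+\delta)^{-2}]T^2$. The symmetric phase therefore becomes unstable at
\be
T_0\simeq\frac{0.9\sqrt{\lambda_v}}{g_X}\,v_S\simeq70\text{--}100\ {\rm GeV}.
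\ee
At $T_0$ the vacuum energy $\lambda_vv_S^4/4$ is at most about $10^{-3}$ of the radiation density. The transition releases negligible entropy and is over long before DM freezes out at $T\simeq1$ GeV.

\section{Dark matter}

\subsection{Relic abundance}

Each RHN annihilates through $N_iN_i\to Z'\to{\rm SM}$. The relevant width is
\be
\Gamma_N=\frac{g_X^2M_{Z'}}{24\pi}\Big(1-\frac{4m_N^2}{M_{Z'}^2}\Big)^{3/2}.
\ee
The total width is about $10^{-6}M_{Z'}$, so the narrow width limit applies. Decays to SM fermions make up more than $99\%$ of it and keep the $Z'$ in equilibrium. The channels $ss$ and $Z's$ have cross sections of order $g_X^4/m_N^2$ or less and are negligible.

By detailed balance, the equilibrium annihilation rate per volume equals that of $Z'\to N_iN_i$, namely $3M_{Z'}^2TK_1(M_{Z'}/T)\Gamma_N/2\pi^2$. Each event removes two particles. With $x=m_N/T$ and $n_{\rm eq}=m_N^2TK_2(x)/\pi^2$, the coefficient in $\dot n+3Hn=-\langle\sigma v\rangle(n^2-n_{\rm eq}^2)$ is
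\be
\langle\sigma v\rangle=\frac{3\pi^2M_{Z'}^2K_1(M_{Z'}/T)\,\Gamma_N}{m_N^4TK_2^2(x)}
=\frac{\sqrt\pi F}{v_S^2}\,(\delta x)^{3/2}e^{-\delta x}.
\label{sv}
\ee
Here $F=[(1+\delta/2)(1+\delta/4)]^{3/2}(1-3.6/x+\dots)$ follows from the large-$x$ expansion of the Bessel functions. Both $g_X$ and $m_N$ have dropped out. This is why lowering the gauge coupling does not overproduce DM, provided that the masses are lowered with it.

The standard freeze-out solution \cite{GG}, summed over three species, is
\be
\Omega h^2=3\times\frac{8.5\times10^{-11}\,{\rm GeV}^{-2}}{g_*^{1/2}J},\qquad
J=\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx=\frac{\pi\bar F\delta}{v_S^2}\,{\rm erfc}\sqrt{\delta x_f},
\label{omega}
\ee
where $\bar F\simeq0.94$ is the weighted mean of $F$. Freeze-out occurs at
\be
x_f=\ln\frac{0.076\,M_{\rm Pl}\,m_N\langle\sigma v\rangle}{\sqrt{g_*x_f}}\simeq21.8 ,
\ee
with $M_{\rm Pl}=1.22\times10^{19}$ GeV. In the relevant temperature range $g_*^{1/2}\simeq8.6$ \cite{lattice}.

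The function $z\,{\rm erfc}\sqrt z$ has its maximum, $0.166$, at $z\simeq0.7$. Annihilation is thus most efficient near $\delta=0.035$, where
\be
\Omega h^2\simeq0.12\,\Big(\frac{v_S}{9.5\ {\rm TeV}}\Big)^2 .
\label{vmax}
\ee
The maximum is broad: $J$ stays within $20\%$ of it for $0.015<\delta<0.06$.

Resonant annihilation is sensitive to kinetic decoupling \cite{Binder}, which we must check. A heavy RHN scatters off a massless Weyl fermion of energy $\omega$ with
\be
\frac{d\sigma}{d\cos\vartheta}=\frac{G^2q^2\omega^2}{4\pi}(3-\cos\vartheta),\qquad G=\frac1{4v_S^2}.
\ee
The transport cross section is $\sigma_T=5G^2q^2\omega^2/3\pi$. With $n_F$ the Fermi distribution, the momentum relaxation rate is
\be
\gamma=\frac{1}{3m_NT}\sum\int\frac{2\,d^3p}{(2\pi)^3}\,n_F(1-n_F)\,\omega^2\sigma_T
=\frac{155\pi^3}{378}\,\frac{G^2T^6}{m_N}\sum q^2 .
\ee
At zero momentum transfer the charges are those of Eq.~(\ref{charges}) with $\zeta=0$. Neutrinos and $u$, $d$, $s$ quarks then give $\sum q^2=9$.

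The DM temperature relaxes at the rate $2\gamma$. For $v_S=8.5$ TeV and $H\simeq13.3\,T^2/M_{\rm Pl}$,
\be
\frac{2\gamma}{H}=\Big(\frac{x_{\rm kd}}{x}\Big)^4,\qquad x_{\rm kd}\simeq7.1\,\Big(\frac{m_N}{\rm GeV}\Big)^{3/4}.
\ee
At freeze-out this ratio is $40$--$120$, so kinetic equilibrium holds there. To estimate the effect of the later decoupling, we discard all annihilations after $x_{\rm kd}$. This subtracts ${\rm erfc}\sqrt{\delta x_{\rm kd}}$ from the error function in Eq.~(\ref{omega}). It lowers $J$ by $23\%$, $16\%$ and $11\%$ at points A, B and C, giving the ranges in Table~\ref{tab}.

The observed abundance is therefore reached for $v_S\simeq8.5$--$9.5$ TeV at the optimal $\delta$. We assign this result an uncertainty of about $10\%$, and the masses in the table scale linearly with $v_S$. Any remaining deficit in $\Omega h^2$ is removed by moving $\delta$ off the optimum, which has little effect on Eq.~(\ref{betaS}).

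\subsection{Experimental constraints}

\emph{Dimuon searches.} From Eq.~(\ref{charges}), ${\rm BR}(Z'\to\mu\mu)=\Sigma_\mu/\sum q^2$, where $\Sigma_f=q_{f_L}^2+q_{f_R}^2$ and the sum runs over all open chiral channels and colors. We compare with a dark photon, which has branching ratio $3/20$ and $\Sigma_u+\Sigma_d=10/9$. For equal up-type and down-type parton luminosities, the same signal corresponds to a dark photon mixing
\be
\varepsilon_{\rm eff}^2=\frac{g_X^2\,(\Sigma_u+\Sigma_d)\,{\rm BR}(Z'\to\mu\mu)}{(10/9)(3/20)\,e^2}.
\ee
At point B, for example, $\Sigma_\mu=0.0090$, $\Sigma_u=0.267$, $\Sigma_d=1.03$ and $\sum q^2=14.7$.

The CMS and LHCb limits on $\varepsilon^2$ in this mass range are of order $10^{-6}$ \cite{dimuon}. Points A and B are well below them, and point C is close to the present sensitivity. At point B, $\varepsilon^2_{\rm eff}\lesssim10^{-6}$ for $1.15\lesssim\kappa\lesssim1.45$. For $\kappa=0$ one would find $2\times10^{-5}$, so kinetic mixing is essential.

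\emph{Precision data.} The ratio $M_{Z'}/g_X=17$ TeV is well above the $7$ TeV scale probed by LEP. The equivalent hypercharge mixing is $\kappa g_X/g'\le0.01$, below the electroweak limit of about $0.02$ \cite{Curtin}.

\emph{Direct and indirect detection.} Exchange of $s$ gives
\be
\sigma_{\rm SI}=\frac{\mu^2}{\pi}\left(\frac{f_N\,m_p\,m_N\,\theta}{v_hv_S\,m_s^2}\right)^2 ,
\ee
where $\mu$ is the reduced mass and $f_N\simeq0.3$. All three points lie below $2.2\times10^{-48}\ {\rm cm}^2$, the strongest limit of Ref.~\cite{LZ} at any mass. Exchange of the $Z'$ is velocity suppressed and contributes about $10^{-51}\ {\rm cm}^2$. At halo and recombination velocities the resonance is out of reach and annihilation is $p$-wave, so indirect limits do not apply.

\emph{The light inflaton.} Above the muon threshold,
\be
\Gamma(s\to\mu\mu)=\frac{\theta^2m_\mu^2m_s}{8\pi v_h^2}\Big(1-\frac{4m_\mu^2}{m_s^2}\Big)^{3/2}.
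\ee
The lifetimes are below $10^{-3}$ s, safely shorter than the nucleosynthesis bound of $10^{-2}$--$1$ s \cite{Winkler}. The thermal population has $n_s/s_{\rm ent}\lesssim4\times10^{-3}$, where $s_{\rm ent}$ is the entropy density. It carries only a few percent of the energy when it decays, so it hardly dilutes the DM.

The angle $\theta$ is also below the reach of existing accelerator searches \cite{Winkler}. The supernova cooling limits of Refs.~\cite{SN} end at $m_s\simeq0.15$--$0.25$ GeV. Points B and C lie above this range, while point A is at its edge. We have not recast the newer supernova analysis of Ref.~\cite{Joseph}.

\subsection{Extent of the window}

The scenario is bounded on all sides.

Below the muon threshold, the inflaton decays to electrons with a lifetime of order $1$ s or more for the values of $\theta$ allowed by direct detection. This conflicts with nucleosynthesis. Requiring $m_s>2m_\mu$ in Eq.~(\ref{masses}) gives $\xi\gtrsim0.8$.

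From above, a Planckian cutoff requires $\xi\lesssim2$, stability requires $\beta<0.028$, and Eq.~(\ref{vmax}) requires $v_S\lesssim9.5$ TeV. At $\xi=2$, Eqs.~(\ref{obs}) and (\ref{N}) give $\lambda_*=1.9\times10^{-9}$ for $\beta\to0$ and $3.1\times10^{-9}$ for $\beta=0.028$. Hence
\be
M_{Z'}\lesssim70\ {\rm GeV},\qquad m_N\lesssim35\ {\rm GeV},\qquad m_s\lesssim0.6\ {\rm GeV},
\ee
together with $n_s\lesssim0.973$ and $0.004\lesssim r\lesssim0.006$.

\section{Conclusions}

The $B-L$ model with type II seesaw mechanism can account for neutrino masses, thermal dark matter and inflation without a cutoff below the Planck scale. The triplet scenario first proposed for it fails, because its quartic coupling cannot be kept small over even one e-fold of field values.

The singlet succeeds with $\xi=1$--$1.5$ and $g_{B-L}\simeq2\times10^{-3}$. Its quartic coupling changes by less than a factor of three between the vacuum and the plateau, with no cancellation between loops. This evades the overproduction of thermal DM found in Ref.~\cite{Borah}, and it lowers the non-minimal coupling needed in Ref.~\cite{Chak} by two to four orders of magnitude. All three stable RHNs are included in the abundance.

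The solution requires two moderate adjustments: $M_{Z'}/m_N$ must lie within a range of about $2\%$, and the kinetic mixing within about $\pm12\%$. We have not addressed the hierarchy of scalar masses, Planck-suppressed operators or the baryon asymmetry. The relic abundance is computed in the freeze-out approximation and the dimuon limits are rescaled at leading order. Both could be refined numerically.

The scenario can be tested. It predicts $r\simeq0.005$, a narrow $Z'$ of a few tens of GeV, Majorana DM just below half the $Z'$ mass, and a long-lived scalar of a few hundred MeV. Equation~(\ref{masses}) ties these masses to the CMB tilt and amplitude.

\end{document}
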